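\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\qb}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[A short proof of the multiplicative formula]{A short proof of the
multiplicative formula for the universal $R$-matrix of generalized quantum
groups of type $A$}
\author{Claude}
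\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.-M.~Lee's Khoroshkin--Tolstoy-type formula for the
universal $R$-matrix of a generalized quantum group of affine type $A$. After
the real root factors are divided out, the remaining factor is determined by
one identity of $n\times n$ matrices coming from the natural representation.
No PBW theorem or Drinfeld presentation is needed, and the restriction on the
parity sequence in the original statement disappears.
\end{abstract}

\maketitle

\section{Introduction}

The universal $R$-matrix of a quantum affine algebra is an ordered product
over the positive roots. The real roots contribute $q$-exponentials, and the
imaginary roots contribute an ordinary exponential which involves the inverse
of a deformed Cartan matrix. The imaginary factor is the one that matters for
$q$-characters, and it is also the one that is hard to compute.

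\subsection{The multiplicative formula and generalized quantum groups}

The formula is due to Khoroshkin and Tolstoy \cite{KT}. Proofs based on the
braid group action were given in \cite{LSS} for $A_1^{(1)}$ and by Damiani
\cite{D} for all untwisted types; see \cite{LMY} for a recent two-parameter
version in type $A_1^{(1)}$. Lee \cite{Lee} extended the formula to the
\textit{generalized quantum group} $\U(\epsilon)$ of \cite{KOS}, which is an
ordinary Hopf algebra closely related to
$U_q(\widehat{\mathfrak{sl}}_{M|N})$, and made it the basis of a theory of
$q$-characters.

The proof in \cite{Lee} adapts \cite[Sections 4--10]{D}. It requires the
Drinfeld relations, a PBW theorem obtained from the classical limit of the
superalgebra, the Levendorskii--Soibelman formula, and estimates for the
coproducts of all root vectors. Imaginary root vectors at an odd node need a
further argument, which does not cover two adjacent odd nodes. The proof below
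uses none of these ingredients.

\subsection{Main result}

Let $M\neq N$ be positive integers, $n=M+N$, and let
$\epsilon=(\epsilon_1,\dots,\epsilon_n)$ have $M$ entries $0$ and $N$ entries
$1$. Put $q_i=q$ or $-q^{-1}$ according as $\epsilon_i=0$ or $1$. The root
vectors $e_\beta,f_\beta,h_{i,\pm r}$ and the remaining notation are recalled
in Section \ref{sec:GQG}.

\begin{thm*}
For every $\epsilon$ and $r>0$, the matrix
\[
C^r=\left(\frac{\bq(\alpha_i,\alpha_j)^r-\bq(\alpha_i,\alpha_j)^{-r}}
{q_i^r-q_i^{-r}}\right)_{i,j=1,\dots,n-1}
\]
has an inverse $\widetilde C^r$, and the universal $R$-matrix of
$\U(\epsilon)$ is $\R=\R^+\R^0\R^-\overline{\Pi}_{\bq}$, where
\begin{align*}
\R^\pm&=\prod_{\beta\in\Phi_\pm}
\exp_\beta\left((q^{-1}-q)e_\beta\otimes f_\beta\right),\\
\R^0&=\exp\left(-\sum_{r>0}\sum_{i,j=1}^{n-1}
\frac{r(q-q^{-1})^2}{q_i^r-q_i^{-r}}\widetilde C^r_{ji}\,
h_{i,r}\otimes h_{j,-r}\right).
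\end{align*}
Here $\Phi_\pm$ consists of the positive roots $s\delta\pm\gamma$ with $\gamma$
a positive root of finite type, and the products are ordered as in
\eqref{eq:Rpm}.
\end{thm*}

This is \cite[Theorem 3.1]{Lee} without the hypothesis that no two adjacent
nodes among $1,\dots,n-1$ are odd. Two conventions in \cite{Lee} need a small
adjustment, namely the labelling of the two sets of real roots and a central
factor in $h_{i,r}$. They are explained in Appendix \ref{sec:conv}.

The proof has three steps. Write $\R=\Theta\overline{\Pi}_{\bq}$ and
\textit{define} $\Theta^0=(\R^+)^{-1}\Theta(\R^-)^{-1}$.
\begin{enumerate}
\item The element $\Theta^0$ is compatible with the braid operators. For
reasons of degree, it is then the canonical element of a pair of subalgebras
$\HH^\pm$.
\item Apply the natural representation to the identity
$\Delta^{\mathrm{op}}(e_i)\R=\R\Delta(e_i)$. Its superdiagonal entries express
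the generating series of the imaginary root vectors as ratios of group-like
elements of $\HH^+$.
\item It follows that the $h_{i,\pm r}$ are primitive generators of $\HH^\pm$,
and that their pairing is a difference of two eigenvalues in the natural
representation. This determines $\Theta^0$.
\end{enumerate}
We take as given only what is needed to state the theorem, that is, the algebra
with its non-degenerate pairing and its braid operators (Section
\ref{subsec:algebra}), together with standard facts on the affine Weyl group.

\subsection{Relation to earlier work}

Step (1) rests on the familiar recursion for the $R$-matrix under a simple
reflection \cite{KR,LS}, \cite[Chapter 38]{Lu}; see \cite{AY} for Nichols
algebras with a finite root system. The idea of proving the braid invariance of
the pairing through the Harish-Chandra projection is Tanisaki's \cite{T}. The
description of the imaginary subalgebra by braid operators comes from
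\cite[Section 40.2]{Lu} and \cite{BCP}. Its truncated coproduct is of the kind
used for slope subalgebras by Negu\c{t} \cite{N}.

That Cartan currents are ratios of diagonal entries in a Gauss decomposition
was found by Ding and Frenkel \cite{DF}. In \cite{FM,JLM} such a decomposition
is computed from the known multiplicative formula. Our main point is that this
can be reversed: the Gauss decomposition is available while $\Theta^0$ is still
unknown, and it is enough to determine $\Theta^0$.

\subsection{Organization}

Section \ref{sec:GQG} contains the definitions. Step (1) is carried out in
Section \ref{sec:real}, and Steps (2) and (3) in Section \ref{sec:imag}.
Appendix \ref{sec:conv}, which is not used in the proof, compares our
conventions with those of \cite{Lee}.

\section{Generalized quantum groups and root vectors}\label{sec:GQG}

\subsection*{Notations and conventions}

Note that $n\geq3$. Subscripts of $\epsilon_i$, $q_i$, $\alpha_i$ and of the
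generators are read modulo $n$.
\begin{itemize}
\item $\Bbbk=\mathbb{Q}(q)$ and $\nu=q-q^{-1}$. We have $q_i-q_i^{-1}=\nu$ for
all $i$.
\item $I=\{0,\dots,n-1\}$ and $\mathring I=I\setminus\{0\}$. A node $i$ is
\textit{odd} if $\epsilon_i\neq\epsilon_{i+1}$.
\item $Q=\bigoplus_{i\in I}\Z\alpha_i$, $Q^+=\sum_{i\in I}\Z_{\geq0}\alpha_i$
and $\delta=\sum_{i\in I}\alpha_i$.
\item $\bq$: the symmetric bicharacter of $Q$ with
$\bq(\alpha_i,\alpha_i)=q_iq_{i+1}$, $\bq(\alpha_{i-1},\alpha_i)=q_i^{-1}$ and
$\bq(\alpha_i,\alpha_j)=1$ for $j\neq i,i\pm1$. Thus $\bq(\delta,\cdot)=1$.
\item $\qb{x,y}=xy-\bq(\deg x,\deg y)yx$ for homogeneous $x,y$.
\item $\theta:Q\to\Z$: the additive map with $\theta(\delta)=0$ and
$\theta(\alpha_i)=1$ for $i\in\mathring I$. For a $Q$-graded space $V$ we put
$V[m]=\bigoplus_{\theta(\beta)=m}V_\beta$.
\item $W=\langle s_i\rangle_{i\in I}$: the Weyl group of type $A_{n-1}^{(1)}$,
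with its usual action on $Q$. The sequence $\epsilon s_i$ is $\epsilon$ with
$\epsilon_i$ and $\epsilon_{i+1}$ exchanged.
\end{itemize}

\subsection{The algebra, the pairing and the braid action}
\label{subsec:algebra}

The algebra $\U=\U(\epsilon)$ has generators $e_i,f_i$ $(i\in I)$ and $k_\beta$
$(\beta\in Q)$ of degrees $\alpha_i,-\alpha_i$ and $0$. Write
$k_i=k_{\alpha_i}$ and $c=k_\delta$. The relations say that
$\beta\mapsto k_\beta$ is a group homomorphism, that
\[
k_\beta e_ik_\beta^{-1}=\bq(\beta,\alpha_i)e_i,\qquad
k_\beta f_ik_\beta^{-1}=\bq(\beta,\alpha_i)^{-1}f_i,\qquad
e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{\nu},
\]
and that the $e_i$, and likewise the $f_i$, satisfy the Serre relations of
\cite[Definition 2.1]{Lee}. The latter generate the radical of the pairing in
(b) below. In particular,
\begin{equation}\label{eq:Serre}
e_i^2=0\ \ (i\text{ odd}),\qquad \qb{e_i,e_j}=0\ \ (j\neq i,i\pm1),\qquad
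\qb{e_i,\qb{e_i,e_{i\pm1}}}=0,
\end{equation}
where for odd $i$ the last relation follows from the first. The coproduct is
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\qquad
\Delta(k_\beta)=k_\beta\otimes k_\beta,
\]
and $S$ denotes the antipode. Let $\Omega$ be the ring anti-involution with
$\Omega(e_i)=f_i$, $\Omega(k_\beta)=k_{-\beta}$ and $\Omega(q)=q^{-1}$. Then
$\Delta\Omega=(\Omega\otimes\Omega)\Delta^{\mathrm{op}}$.

Let $\U^+,\U^-,\U^0$ be generated by the $e_i$, the $f_i$ and the $k_\beta$
respectively. The theorem presupposes the following structure.

\begin{enumerate}
\item[(a)] Multiplication $\U^-\otimes\U^0\otimes\U^+\to\U$ is bijective, and
the $k_\beta$ form a basis of $\U^0$.
\item[(b)] There is a Hopf pairing $\U^+\U^0\times\U^-\U^0\to\Bbbk$ with
\begin{gather*}
(x,y_1y_2)=(\Delta(x),y_1\otimes y_2),\qquad
(x_1x_2,y)=(x_2\otimes x_1,\Delta(y)),\qquad
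(e_i,f_j)=-\delta_{ij}\nu^{-1},\\
(xk_\beta,yk_\gamma)=\bq(\beta,\gamma)^{-1}(x,y)\qquad(x\in\U^+,\ y\in\U^-).
\end{gather*}
On $\U^+_\beta\times\U^-_{-\gamma}$ it is zero for $\beta\neq\gamma$ and
non-degenerate for $\beta=\gamma$.
\item[(c)] There are algebra isomorphisms
$T_i:\U(\epsilon s_i)\to\U(\epsilon)$ which satisfy the braid relations of $W$,
commute with $\Omega$, send $k_\beta$ to $k_{s_i\beta}$, fix $e_j$ for
$j\neq i,i\pm1$, and satisfy
\[
T_i(e_i)=-f_ik_i,\qquad T_i(e_j)=\qb{e_i,e_j},\qquad
T_i^{-1}(e_j)=\qb{e_j,e_i}\qquad(j=i\pm1).
\]
\end{enumerate}
For (b) see \cite[Theorem 6.8.1]{Y} and \cite[Theorem 2.9]{KL}. The operators
in (c) are due to Machida and Yu, and up to rescaling they are instances of the
Lusztig isomorphisms of \cite{H}. This set-up, including the case $n=3$, is
that of \cite[Section 2]{Lee}.

The map $T_i$ acts on degrees by $s_i$, and $s_i$ carries the bicharacter of
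$\epsilon s_i$ to that of $\epsilon$. We usually leave the source of a
composite $T_w$ $(w\in W)$ implicit, its target being $\U(\epsilon)$. By (a),
\begin{equation}\label{eq:tri}
\U^+\cap\sum_jf_j\U=0,\qquad\text{and}\qquad
\U_\beta\subset\sum_jf_j\U,\quad \U_{-\beta}\subset\sum_j\U e_j
\quad\text{for }\beta\notin Q^+.
\end{equation}

\subsection{The universal $R$-matrix}

For graded subspaces $V^\pm\subset\U^\pm$, put
$V^+\hot V^-=\prod_\beta V^+_\beta\otimes V^-_{-\beta}$. If the pairing is
non-degenerate on $V^+\times V^-$, its \textit{canonical element} is
$\Theta(V)=\sum_sx_s\otimes y_s\in V^+\hot V^-$, where $\{x_s\}$ and $\{y_s\}$
are dual homogeneous bases. Let $\Theta$ be the canonical element of
$\U^+\times\U^-$. By definition
\[
\R=\Theta\,\overline{\Pi}_{\bq},
\]
where $\overline{\Pi}_{\bq}$ acts on a tensor product of vectors of weights
$\lambda,\mu$ by $\bq(\lambda,\mu)^{-1}$, with $\bq$ extended to weights as in
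\cite{Lee}. This factor plays no further role.

We recall two standard identities, using Sweedler's notation. The second is a
restatement of $\Delta^{\mathrm{op}}(e_i)\R=\R\Delta(e_i)$.

\begin{lem}
For $x\in\U^+$, $y\in\U^-$ and $i\in I$, we have
\begin{gather}
xy=\sum(x_{(1)},y_{(1)})\,y_{(2)}x_{(2)}\,(x_{(3)},Sy_{(3)}),
\label{eq:double}\\
(1\otimes e_i+e_i\otimes k_i)\,\Theta=\Theta\,(1\otimes e_i+e_i\otimes k_i^{-1}).
\label{eq:intertwine}
\end{gather}
\end{lem}

\begin{proof}
The relation
$\sum x_{(1)}y_{(1)}(x_{(2)},y_{(2)})=\sum(x_{(1)},y_{(1)})y_{(2)}x_{(2)}$ holds
for the generators of $\U^+\U^0$ and $\U^-\U^0$, and by (b) it passes to
products in either variable. Convolution with $(\,\cdot\,,S\,\cdot\,)$ gives
\eqref{eq:double}. For $x=e_i$ the same relation reads
$e_iy+k_iy'=ye_i+y''k_i^{-1}$, where $y',y''\in\U^-$ are defined by
$(u,y')=(e_iu,y)$ and $(u,y'')=(ue_i,y)$ for $u\in\U^+$. This is
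\eqref{eq:intertwine} with its first tensor factor paired with $y$.
\end{proof}

\subsection{Affine root vectors}\label{subsec:rootv}

Let $t=t_{2\rho}\in W$ be the translation
$t(\beta)=\beta-2\theta(\beta)\delta$. Choose any reduced expression
$t=s_{i_1}\cdots s_{i_l}$ and extend it periodically to a word
$(i_k)_{k\in\Z}$. Every finite segment of this word is reduced. Put
\[
e_{\beta_k}=\begin{cases}
T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})&\text{if }k>0,\\
T_{i_0}^{-1}\cdots T_{i_{k+1}}^{-1}(e_{i_k})&\text{if }k\leq0,
\end{cases}
\qquad f_{\beta_k}=\Omega(e_{\beta_k}),
\]
where $\beta_k$ is the degree of the right-hand side. The $\beta_k$ with
$k\leq0$ (resp.\ $k>0$) list without repetition the set $\Phi_+$ (resp.\
$\Phi_-$) of positive roots with $\theta>0$ (resp.\ $\theta<0$); see \cite{B}.

Let $(m)_\beta=\sum_{s=0}^{m-1}\bq(\beta,\beta)^s$ and
$\exp_\beta(X)=\sum_mX^m/(m)_\beta!$, which is understood as $1+X$ when
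$\bq(\beta,\beta)=-1$. The real factors in the theorem are
\begin{equation}\label{eq:Rpm}
\R^+=X_0X_{-1}X_{-2}\cdots,\qquad \R^-=\cdots X_3X_2X_1,\qquad
X_k=\exp_{\beta_k}(-\nu\,e_{\beta_k}\otimes f_{\beta_k}).
\end{equation}
They belong to $\U^+\hot\U^-$ by the following lemma.

\begin{lem}[{cf.\ \cite[Lemma 40.1.2]{Lu}}]\label{lem:positive}
If $\ell(ws_i)>\ell(w)$, then $T_w(e_i)$ and $T_{w^{-1}}^{-1}(e_i)$ lie in
$\U^+$.
\end{lem}

\begin{proof}
For $w\neq1$, choose $j$ with $\ell(ws_j)<\ell(w)$, and write $w=w'u$ with $w'$
of minimal length in $w\langle s_i,s_j\rangle$. Then either $u=s_j$, or
$j=i\pm1$ and $u=s_is_j$. In the second case $T_j(e_i)=T_i^{-1}(e_j)$ by (c).
So $T_u(e_i)$ is $e_i$, $\qb{e_j,e_i}$ or $e_j$, and
$T_{w'}(e_i),T_{w'}(e_j)\in\U^+$ by induction on the length. The same argument
applies to the inverse operators.
\end{proof}

For $i\in\mathring I$ and $r>0$, the imaginary root vectors are defined by
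\begin{gather*}
\widetilde e_{(r\delta,i)}=\qb{e_{r\delta-\alpha_i},e_i},\qquad
\nu\sum_{r>0}e_{(r\delta,i)}u^r
=\log\Big(1+\nu\sum_{r>0}\widetilde e_{(r\delta,i)}u^r\Big),\\
f_{(r\delta,i)}=\Omega(e_{(r\delta,i)}),\qquad
h_{i,r}=(-1)^{ir}e_{(r\delta,i)},\qquad h_{i,-r}=(-1)^{ir}f_{(r\delta,i)}.
\end{gather*}
The logarithm is the usual power series, and no commutativity is assumed.

\section{The real factors}\label{sec:real}

\subsection{One simple reflection}

Fix $i\in I$. Let $\A_i^+$ (resp.\ $\B_i^+$) be the subalgebra generated by
$e_j$ and $\qb{e_i,e_j}$ (resp.\ $e_j$ and $\qb{e_j,e_i}$) for $j\neq i$. Put
$\A_i^-=\Omega(\A_i^+)$ and $\B_i^-=\Omega(\B_i^+)$. Since $\Omega\qb{e_i,e_j}$
is a non-zero multiple of $\qb{f_i,f_j}$, these are also obtained from $\A_i^+$
and $\B_i^+$ by replacing each letter $e_j$ with $f_j$. By (c) we have
$T_i(\B_i^\pm)=\A_i^\pm$. Let $\Theta_i=\exp_{\alpha_i}(-\nu\,e_i\otimes f_i)$.

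\begin{lem}[{cf.\ \cite[Section 38.1]{Lu}}]\label{lem:rank1}
The pairing is non-degenerate on $\A_i^+\times\A_i^-$ and on
$\B_i^+\times\B_i^-$. Moreover,
\begin{enumerate}
\item $\Theta=\Theta(\A_i)\,\Theta_i=\Theta_i\,\Theta(\B_i)$,
\item $(\A_i^+,\U^-f_i)=0=(e_i\U^+,\B_i^-)$,
\item $\B_i^+=\U^+\cap T_i^{-1}(\U^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\partial_i:\U^+\to\U^+$ by $(x,yf_i)=-\nu^{-1}(\partial_ix,y)$. By (b),
\[
\partial_i(e_j)=\delta_{ij},\qquad
\partial_i(xx')=x\,\partial_i(x')+\bq(\alpha_i,\deg x')\,\partial_i(x)\,x'.
\]
Iterating, we get
\[
(e_{j_1}\cdots e_{j_m},f_{l_1}\cdots f_{l_m})=(-\nu)^{-m}\sum_\sigma
\prod_{a<b,\ \sigma(a)>\sigma(b)}\bq(\alpha_{j_a},\alpha_{j_b}),
\]
summed over the permutations $\sigma$ with $l_{\sigma(a)}=j_a$ for all $a$. This
expression is unchanged if the two words are exchanged, or if both are
reversed.

By \eqref{eq:Serre}, the twisted derivation $\qb{e_i,\cdot\,}$ preserves
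$\A_i^+$. Hence $\sum_m\A_i^+e_i^m$ is a left ideal of $\U^+$ containing $1$,
so it equals $\U^+$. Likewise $\U^-=\sum_m\A_i^-f_i^m$. As $\partial_i$ kills
the generators of $\A_i^+$, we have
$\partial_i(xe_i^m)=(m)_{\alpha_i}xe_i^{m-1}$ for $x\in\A_i^+$. Therefore
\[
(xe_i^m,yf_i^l)=\delta_{ml}\,(-\nu)^{-m}(m)_{\alpha_i}!\,(x,y)
\qquad(x\in\A_i^+,\ y\in\A_i^-)
\]
for $l\geq m$, and also for $l<m$ by exchanging the words. Here
$(m)_{\alpha_i}!$ vanishes only when $i$ is odd and $m\geq2$, in which case
$e_i^m=f_i^m=0$. This proves the assertions on $\A_i^\pm$. Reversing all words
gives $\U^+=\sum_me_i^m\B_i^+$, the non-degeneracy on $\B_i^+\times\B_i^-$, and
the rest of (1) and (2).

Finally, if $x=\sum_me_i^mx_m$ with $x_m\in\B_i^+$, then
$T_i(x-x_0)\in f_i\U$. So $T_i(x)\in\U^+$ forces $x=x_0$ by \eqref{eq:tri}.
\end{proof}

\begin{lem}[{cf.\ \cite[Proposition 38.2.1]{Lu}, \cite{T}}]\label{lem:isometry}
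We have $(T_i\otimes T_i)\,\Theta(\B_i)=\Theta(\A_i)$.
\end{lem}

\begin{proof}
Put $d(\sum_jc_j\alpha_j)=\sum_{j\neq i}c_j$, so that $d\circ s_i=d$. Let
$\U_{\langle i\rangle}$ be the subalgebra generated by $e_i,f_i,k_i^{\pm1}$.
Given $\beta\in Q^+$, set
\[
\mathcal K=\sum_{d(\gamma)>0}\U\,\U_\gamma
+\sum_{d(\mu)>-d(\beta)}k_\mu\,\U_{\langle i\rangle}.
\]
This subspace depends only on $d(\beta)$, and $T_i(\mathcal K)=\mathcal K$. By
\eqref{eq:tri}, the projection $\U\to\U^0$ along $\sum_j(f_j\U+\U e_j)$ sends
$\mathcal K$ into the span of the $k_\mu$ with $d(\mu)>-d(\beta)$. Hence
$k_{-s_i\beta}\notin\mathcal K$.

Let $x\in\U^+_\beta$ and $y\in\U^-_{-\beta}$. We claim that
\begin{equation}\label{eq:leading}
xy\equiv(x,y)\,k_{-\beta}\pmod{\mathcal K}\qquad
\text{if }x\in\A_i^+\text{ or }y\in\B_i^-.
\end{equation}
In \eqref{eq:double}, consider the terms with
$\deg x_{(a)}=\gamma_a=-\deg y_{(a)}$ for $a=1,2,3$. They lie in
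$k_{\gamma_3-\gamma_1}\U^-_{-\gamma_2}\U^+_{\gamma_2}$, hence in $\mathcal K$
unless $d(\gamma_2)=d(\gamma_3)=0$. So let $\gamma_2+\gamma_3=m\alpha_i$. For
$m=0$ we get $(x,y)k_{-\beta}$. For $m>0$ the terms come from the components of
$\Delta(x)$ and $\Delta(y)$ whose second factors have degree $\pm m\alpha_i$. By
(b) and Lemma \ref{lem:rank1}(2), the former component vanishes if
$x\in\A_i^+$, and the latter if $y\in\B_i^-$. This proves \eqref{eq:leading}.

For $x\in\B_i^+$ and $y\in\B_i^-$, we may apply \eqref{eq:leading} both to
$x,y$ and to $T_ix,T_iy$. Thus
\[
(x,y)\,k_{-s_i\beta}\equiv T_i(xy)\equiv(T_ix,T_iy)\,k_{-s_i\beta}
\pmod{\mathcal K},
\]
and so $(T_ix,T_iy)=(x,y)$.
\end{proof}

\subsection{Dividing out the real factors}

A translation does not change $\epsilon$, so $T_t$ is an automorphism of $\U$.
Define
\[
\Theta^0=(\R^+)^{-1}\Theta\,(\R^-)^{-1},\qquad
\HH^\pm=\bigcap_{m\in\Z}T_t^m(\U^\pm),\qquad
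\II^\pm=\sum_{m>0}\U^\pm[\pm m]\;\U^\pm[\mp m].
\]
The $\HH^\pm$ are graded subalgebras exchanged by $\Omega$. They lie in
$\U^\pm[0]$, because $t^m(\beta)\in Q^+$ for all $m\in\Z$ implies
$\theta(\beta)=0$. The subspace $\II^\pm$ is a two-sided ideal of $\U^\pm[0]$.

\begin{prop}\label{prop:middle}
We have $\U^\pm[0]=\HH^\pm\oplus\II^\pm$ and
$(\HH^+,\II^-)=0=(\II^+,\HH^-)$. Moreover, $\Theta^0$ is the canonical element
of $\HH^+\times\HH^-$.
\end{prop}

\begin{proof}
We first show that $\Theta^0\in\HH^+\hot\HH^-$. The element
$\Theta^0\in\U^+\hot\U^-$ is defined for every $\epsilon$ and every word
$(i_k)_{k\in\Z}$ whose finite segments are reduced. Let $i=i_1$, and use primes
for the objects attached to $\epsilon s_i$ and the shifted word $i'_k=i_{k+1}$.
Since $X_0'$ and $X_1$ are the elements $\Theta_i$ of the two algebras, Lemma
\ref{lem:rank1}(1) gives
\begin{align*}
(\Theta^0)'&=(X'_{-1}X'_{-2}\cdots)^{-1}\,\Theta(\B_i)\,(\cdots X'_2X'_1)^{-1},\\
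\Theta^0&=(X_0X_{-1}\cdots)^{-1}\,\Theta(\A_i)\,(\cdots X_3X_2)^{-1}.
\end{align*}
For $k\neq0$ we have $T_i(e'_{\beta'_k})=e_{\beta_{k+1}}$. By Lemmas
\ref{lem:positive} and \ref{lem:rank1}(3), all factors in the first line
therefore lie in $\B_i^+\hot\B_i^-$. By Lemma \ref{lem:isometry},
$T_i\otimes T_i$ maps the first line to the second. Iterating this through a
full period shows that $T_t\otimes T_t$ fixes $\Theta^0$. Hence
$\Theta^0\in\HH^+\hot\HH^-$.

Next we show that $\HH^\pm\cap\II^\pm=0$. Suppose $x=\sum_su_sv_s\in\HH^+$,
where the $u_s$ are homogeneous and the numbers $\theta(\deg u_s)$ are all
positive or all negative. There is $m\in\Z$ such that no $t^m(\deg u_s)$ lies
in $Q^+$. By \eqref{eq:tri}, $T_t^m(x)\in\U^+\cap\sum_jf_j\U=0$. Thus $\HH^+$
meets both $\II^+$ and $\Omega(\II^-)$ trivially, as required.

Now fix $\beta\in Q^+$ with $\theta(\beta)=0$. Since $\pm\theta>0$ on
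$\Phi_\pm$, expanding $\Theta=\R^+\Theta^0\R^-$ shows that the components of
$\Theta$ and $\Theta^0$ in $\U^+_\beta\otimes\U^-_{-\beta}$ differ by an element
of $\II^+\otimes\II^-$. The component of $\Theta$ is a tensor of full rank, so
$\U^\pm_{\pm\beta}=\HH^\pm_{\pm\beta}\oplus\II^\pm_{\pm\beta}$. In bases adapted
to these decompositions its matrix is block diagonal, with $\Theta^0$ giving
the first block. The Gram matrix of the pairing is the inverse transpose of
this matrix, and the remaining assertions follow.
\end{proof}

\section{The imaginary factor}\label{sec:imag}

\subsection{The natural representation}

Let $v_a$ be the standard basis of $\Bbbk^n$ and $E_{ab}$ the matrix units, with
indices modulo $n$. The natural representation $\pi$ of $\U$ (cf.\ \cite{KOS})
is given by
\[
\pi(e_i)=E_{i,i+1},\qquad \pi(f_i)=E_{i+1,i},\qquad
\pi(k_i)=q_iE_{ii}+q_{i+1}^{-1}E_{i+1,i+1}+\sum_{a\neq i,i+1}E_{aa}.
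\]
(Every word in a Serre relation acts by zero, except for one word in each
quintic relation for $n=3$, which has coefficient $-1$ on both sides.) The
matrix $\pi(\Omega x)$ is the transpose of $\pi(x)$ with $q$ replaced by
$q^{-1}$. For $x\in\U[m]$ and $1\leq a,b\leq n$, we have $\pi(x)_{ab}=0$ unless
$b-a=m$.

\begin{lem}\label{lem:natural}
For $i\in\mathring I$ and $r>0$, we have
\[
\pi(e_{r\delta-\alpha_i})=-q_{i+1}z_i^{-r}E_{i+1,i},\qquad
\pi(f_{r\delta-\alpha_i})=-q_{i+1}^{-1}z_i^{r}E_{i,i+1},\qquad
\text{where }z_i=\prod_{a=i+1}^n(-q_a).
\]
\end{lem}

\begin{proof}
Let $W$ act on $\Z$, with $s_j$ exchanging $a$ and $a+1$ for all
$a\equiv j\pmod n$. For $a<b$ put
$\alpha_{ab}=\alpha_a+\dots+\alpha_{b-1}=-\alpha_{ba}$. Then
$w\alpha_{ab}=\alpha_{w(a)w(b)}$ and $\theta(\alpha_{ab})=\bar b-\bar a$, where
$\bar a\in\{1,\dots,n\}$ is the residue of $a$.

Let $P_j$ send $v_j$ to $-q_jv_{j+1}$ and $v_{j+1}$ to $v_j$, and fix the other
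basis vectors. Here $q_j$ refers to the target of $T_j$. The map $\pi\circ T_j$
sends $e_{j-1},e_j,e_{j+1}$ to $-q_j^{-1}E_{j-1,j+1}$, $-q_jE_{j+1,j}$,
$E_{j,j+2}$. From this and the rule for $\pi\circ\Omega$ we see on generators
that $\pi(T_jx)=P_j\pi(x)P_j^{-1}$. Hence $\pi(T_wx)=P_w\pi(x)P_w^{-1}$, where
\[
P_wv_p=\Big(\prod_{p'>p,\ w(p')<w(p)}(-q_{w(p')})\Big)v_{w(p)}.
\]
This follows by induction on the length: if $\ell(s_jw)>\ell(w)$, then passing
from $w$ to $s_jw$ creates a new inversion $(p,p')$ exactly when
$w(p)\equiv j$, and its factor is $-q_j$.

Write $r\delta-\alpha_i=\beta_k=\alpha_{ab}$ with $a=i+1$ and $b=i+rn$. Let
$w=s_{i_1}\cdots s_{i_{k-1}}$ and $j=w^{-1}(a)$, so that $j\equiv i_k$ and
$w(j+1)=b$. Comparing $P_wv_j$ with $P_wv_{j+1}$, we obtain
\[
\pi(e_{\beta_k})=P_wE_{j,j+1}P_w^{-1}
=\Big(\prod_{a<l<b,\ w^{-1}(l)>j+1}(-q_l)\Big)^{-1}E_{i+1,i}.
\]
The positive roots made negative by $w^{-1}$ are $\beta_1,\dots,\beta_{k-1}$,
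and they have $\theta<0$. Let $a<l<b$. If $w^{-1}(l)>j+1$, then $\alpha_{lb}$ is
one of them, so $\bar l>i$. Otherwise $w^{-1}(l)<j$, so $\alpha_{al}$ is one of
them and $\bar l\leq i$. The product thus runs over the $l$ with $a<l<b$ and
$\bar l>i$, and equals $z_i^r/(-q_{i+1})$. The second formula follows by
applying $\Omega$.
\end{proof}

\subsection{A Gauss decomposition}

Consider the $n\times n$ matrices
\[
L^\pm=(\mathrm{id}\otimes\pi)(\R^\pm),\qquad
G=(\mathrm{id}\otimes\pi)(\Theta^0)
\]
with entries in $\prod_\beta\U^+_\beta$. By the grading, $L^+$ is lower
unitriangular, $L^-$ is upper unitriangular, and
$G=\mathrm{diag}(g_1,\dots,g_n)$. By Proposition \ref{prop:middle}, $g_a$ lies
in the completion of $\HH^+$, has constant term $1$, and satisfies
\begin{equation}\label{eq:g}
(g_a,y)=\pi(y)_{aa}\qquad(y\in\HH^-).
\end{equation}
The next proposition is the main step of the proof.

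\begin{prop}\label{prop:key}
For $i\in\mathring I$, we have
\begin{equation}\label{eq:key}
g_i^{-1}g_{i+1}=1+\nu\sum_{r>0}z_i^r\,\widetilde e_{(r\delta,i)}
=\exp\Big(\nu\sum_{r>0}z_i^r\,e_{(r\delta,i)}\Big).
\end{equation}
Moreover, $\qb{e_{r\delta-\alpha_j},e_i}=0$ for $r>0$ and
$j\in\mathring I\setminus\{i\}$.
\end{prop}

\begin{proof}
Let $K=\pi(k_i)=\mathrm{diag}(K_1,\dots,K_n)$. Substitute
$\Theta=\R^+\Theta^0\R^-$ in \eqref{eq:intertwine} and apply
$\mathrm{id}\otimes\pi$. This gives
\[
(L^+)^{-1}(E_{i,i+1}+e_iK)L^+\cdot G
=G\cdot L^-(E_{i,i+1}+e_iK^{-1})(L^-)^{-1}.
\]
On the left, the matrix multiplying $G$ is $E_{i,i+1}$ plus a lower triangular
matrix. On the right, all matrices are upper triangular. Let $Y_j$ be the
$(j,j+1)$ entry of $L^-$. Comparing the $(j,j+1)$ entries and using
$K_j/K_{j+1}=\bq(\alpha_i,\alpha_j)$, we get
\[
\delta_{ij}\,g_j^{-1}g_{j+1}
=\delta_{ij}+K_{j+1}^{-1}
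\left(Y_je_i-\bq(\alpha_i,\alpha_j)^{-1}e_iY_j\right).
\]
Only the terms $-\nu\,e_{r\delta-\alpha_j}\otimes f_{r\delta-\alpha_j}$ of
$\R^-$ contribute to $Y_j$. So
$Y_j=\nu q_{j+1}^{-1}\sum_{r>0}z_j^r\,e_{r\delta-\alpha_j}$ by Lemma
\ref{lem:natural}. Since $K_{i+1}^{-1}=q_{i+1}$, the case $j=i$ is
\eqref{eq:key}. The case $j\neq i$ is the second assertion.
\end{proof}

\begin{cor}\label{cor:generate}
The algebra $\HH^\pm$ is generated by the $h_{i,\pm r}$ for $i\in\mathring I$
and $r>0$.
\end{cor}

\begin{proof}
By \eqref{eq:key}, the $\widetilde e_{(r\delta,i)}$ lie in $\HH^+$. It suffices
to show that they generate it. Let $x\in\HH^+$ be homogeneous of non-zero
degree, and write $x=\sum_{i\in I}u_ie_i$ with
$u_i\in\U^+_{\deg x-\alpha_i}$. Then $u_0e_0\in\II^+$, and $u_i\in\U^+[-1]$ for
$i\in\mathring I$. The first tensor factors of $\Theta=\R^+\Theta^0\R^-$ span
$\U^+$, so
\[
\U^+[-1]=\sum_{j\in\mathring I,\ r>0}\HH^+e_{r\delta-\alpha_j}
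+\sum_{m>0}\U^+[m]\,\U^+[-m-1].
\]
The second sum, multiplied on the right by $e_i$, lies in $\II^+$. For
$h\in\HH^+$ we have $he_ie_{r\delta-\alpha_j}\in\II^+$, and hence
\[
h\,e_{r\delta-\alpha_j}e_i\equiv h\,\qb{e_{r\delta-\alpha_j},e_i}
=\delta_{ij}\,h\,\widetilde e_{(r\delta,i)}\pmod{\II^+}.
\]
As $\HH^+\cap\II^+=0$, we conclude that
$x\in\sum_{i,r}\HH^+\widetilde e_{(r\delta,i)}$. Induction on the degree
finishes the proof.
\end{proof}

\subsection{Pairing of imaginary root vectors}

For $x\in\HH^\pm$, let $\Delta_0(x)$ be the component of $\Delta(x)$ in
$\U[0]\otimes\U[0]$, with the central element $c$ replaced by $1$.

\begin{lem}\label{lem:primitive}
The map $\Delta_0$ is an algebra homomorphism
$\HH^\pm\to\HH^\pm\otimes\HH^\pm$. On $\HH^+\times\HH^-$ we have
\[
(x,y_1y_2)=(\Delta_0(x),y_1\otimes y_2),\qquad
(x_1x_2,y)=(x_2\otimes x_1,\Delta_0(y)).
\]
The elements $h_{i,\pm r}$ are primitive for $\Delta_0$.
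\end{lem}

\begin{proof}
For $x\in\HH^+$, write $\Delta(x)=\sum x'k_{\deg x''}\otimes x''$ with
homogeneous $x',x''\in\U^+$, so that $(x,y_1y_2)=\sum(x',y_1)(x'',y_2)$ for
$y_1,y_2\in\U^-$. Since $(x,\II^-)=0$, the components with $\theta(\deg x')>0$
vanish. Taking the component with $\theta(\deg x')=0$ is therefore
multiplicative in $x$. As $\II^-$ is an ideal of $\U^-[0]$, this component of
$\sum x'\otimes x''$ is orthogonal to $\II^-$ in each factor. So it lies in
$\HH^+\otimes\HH^+$ by Proposition \ref{prop:middle}. By Corollary
\ref{cor:generate} the corresponding $k_{\deg x''}$ are powers of $c$, which do
not affect the pairing. This proves the first two assertions for $\HH^+$. Those
for $\HH^-$ follow from (b) and
$\Delta_0\Omega=(\Omega\otimes\Omega)\Delta_0^{\mathrm{op}}$.

Since $\pi(\HH^-)$ consists of diagonal matrices, $y\mapsto\pi(y)_{aa}$ is an
algebra homomorphism on $\HH^-$. By \eqref{eq:g} this means that
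$\Delta_0(g_a)=g_a\otimes g_a$. So $g_i^{-1}g_{i+1}$ is group-like, and its
logarithm is primitive. By \eqref{eq:key} each $h_{i,r}$ is primitive, and so
is $h_{i,-r}=\Omega(h_{i,r})$.
\end{proof}

In particular, the functional $(\,\cdot\,,h_{j,-r})$ kills $1$ and every product
of two elements of $\HH^+$ of non-zero degree.

\begin{prop}\label{prop:pairing}
For $i,j\in\mathring I$ and $r,s>0$, we have
\[
(h_{i,r},h_{j,-s})=-\delta_{rs}\,
\frac{\bq(\alpha_i,\alpha_j)^r-\bq(\alpha_i,\alpha_j)^{-r}}{r\nu^2}.
\]
\end{prop}

\begin{proof}
By the grading we may assume $r=s$. Pair the identity
$g_{i+1}=g_i\exp(\nu\sum_mz_i^me_{(m\delta,i)})$ with $f_{(r\delta,j)}$. By the
preceding observation and \eqref{eq:g},
\begin{equation}\label{eq:difference}
\nu z_i^r\,(e_{(r\delta,i)},f_{(r\delta,j)})
=\pi(f_{(r\delta,j)})_{i+1,i+1}-\pi(f_{(r\delta,j)})_{ii}.
\end{equation}
Lemma \ref{lem:natural} gives
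$\pi(\widetilde e_{(r\delta,j)})=z_j^{-r}(q_j^{-1}E_{jj}-q_{j+1}E_{j+1,j+1})$.
So $1+\nu\sum_r\widetilde e_{(r\delta,j)}(z_ju)^r$ acts on $v_j$ by
$(1-q_j^{-2}u)/(1-u)$, on $v_{j+1}$ by $(1-q_{j+1}^2u)/(1-u)$, and on the other
$v_a$ by $1$. Taking logarithms and applying $\Omega$, we find
\[
r\nu\,\pi(f_{(r\delta,j)})
=z_j^r\left((q_j^{2r}-1)E_{jj}+(q_{j+1}^{-2r}-1)E_{j+1,j+1}\right).
\]
Substitute this in \eqref{eq:difference} and use $z_{a-1}=-q_az_a$:
\[
r\nu^2\,(h_{i,r},h_{j,-r})=\begin{cases}
q_{i+1}^{-2r}-q_i^{2r}&\text{if }j=i,\\
q_a^r-q_a^{-r}&\text{if }\{i,j\}=\{a-1,a\},\\
0&\text{otherwise.}
\end{cases}
\]
In each case this is $\bq(\alpha_i,\alpha_j)^{-r}-\bq(\alpha_i,\alpha_j)^r$. For
an odd node $i=j$, both expressions are zero.
\end{proof}

\subsection{Proof of the theorem}

We first check that $C^r$ is invertible. Up to the signs of its rows, it is the
symmetric tridiagonal matrix with entries
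$(\bq(\alpha_i,\alpha_j)^r-\bq(\alpha_i,\alpha_j)^{-r})/(q^r-q^{-r})$. Put
$\eta_a=(-1)^{\epsilon_a}$. At $q=1$ this matrix has diagonal entries
$\eta_i+\eta_{i+1}$ and adjacent entries $\pm1$. Its determinant $D_n$ satisfies
$D_n=(\eta_{n-1}+\eta_n)D_{n-1}-D_{n-2}$ with $D_0=0$ and $D_1=1$. By induction,
\[
D_n=\eta_1\cdots\eta_n\,(\eta_1+\dots+\eta_n)=(-1)^N(M-N)\neq0.
\]
By Proposition \ref{prop:pairing}, the primitive elements
\[
h_{i,r}^*=-\frac{r\nu^2}{q_i^r-q_i^{-r}}\sum_{j\in\mathring I}
\widetilde C^r_{ji}\,h_{j,-r}
\]
satisfy $(h_{j,s},h_{i,r}^*)=\delta_{ij}\delta_{rs}$. They generate $\HH^-$ by
Corollary \ref{cor:generate}.

Let $x_1,\dots,x_m$ be taken from the $h_{i,r}$ and $y_1,\dots,y_l$ from the
$h^*_{i,r}$. Expanding the iterated coproduct of $x_1\cdots x_m$ by Lemma
\ref{lem:primitive}, we obtain
\[
(x_1\cdots x_m,\,y_1\cdots y_l)
=\delta_{ml}\sum_{\sigma\in\mathfrak S_m}\prod_{a=1}^m(x_{\sigma(a)},y_a).
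\]
The right-hand side does not depend on the order of the $x_a$ or of the $y_a$.
These monomials span $\HH^\pm$ and the pairing is non-degenerate, so $\HH^+$ and
$\HH^-$ are commutative. The same formula shows that the spanning sets
$\{\prod h_{i,r}^{m_{i,r}}\}$ and $\{\prod(h^*_{i,r})^{m_{i,r}}/m_{i,r}!\}$ are
dual bases. By Proposition \ref{prop:middle},
\[
\Theta^0=\exp\Big(\sum_{r>0}\sum_{i\in\mathring I}h_{i,r}\otimes h^*_{i,r}\Big)
=\R^0.
\]
Hence $\R=\Theta\,\overline{\Pi}_{\bq}=\R^+\R^0\R^-\overline{\Pi}_{\bq}$. \qed

\appendix

\section{Comparison of conventions}\label{sec:conv}

\subsection{The order of the factors}

Our coproduct, pairing and root vectors $e_\beta$, $e_{(r\delta,i)}$ are those of
\cite{Lee}. As printed, the labels in \cite[Section 3.2]{Lee} attach the left
factor $\R^+$ to the roots $s\delta-\gamma$. The two labels have to be
exchanged, as the following direct check shows. Take $\epsilon=(001)$ and
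$\beta=\alpha_0+\alpha_1$, so that $e_\beta=e_0e_1-q^{-1}e_1e_0$. The Gram matrix
of $(e_0e_1,e_1e_0)$ against $(f_0f_1,f_1f_0)$ is
$\nu^{-2}\left(\begin{smallmatrix}1&q^{-1}\\q^{-1}&1\end{smallmatrix}\right)$.
Inverting it, the component of $\Theta$ in degree $\beta$ is
\[
-\nu\,e_\beta\otimes f_\beta+\nu^2\,e_1e_0\otimes f_1f_0.
\]
So the factor of $\alpha_1\in\Phi_+$ stands to the left of that of
$\alpha_0\in\Phi_-$, as in \eqref{eq:Rpm}.

\subsection{The central element}

The elements called $h_{i,\pm r}$ in \cite{Lee} are ours multiplied by powers of
$c^{1/2}$, which acts as $1$ on all the modules considered there. Since
$\Theta\in\U^+\hot\U^-$, we omit these powers. The theorem then holds without
specializing $c$.

\subsection{Loop generators}

In \cite[Appendix B]{Lee} the loop generators $h_{i,r}$ are introduced with
$T_{\varpi_i}^r(-k_i^{-1}f_i)$ in place of $e_{r\delta-\alpha_i}$. Here $T_\mu$ is
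the braid operator of the translation $t_\mu$ in the extended affine Weyl group.
The two elements are equal (cf.\ \cite[Lemma 1.5]{BCP}), for the following
reason.

First, $v\alpha_i=\alpha_j$ implies $T_v(e_i)=e_j$. Indeed, in the induction of
Lemma \ref{lem:positive} the bracket cannot occur, since a simple root is not a
sum of two positive roots. Now let $\beta_k=r\delta-\alpha_i$,
$w=s_{i_1}\cdots s_{i_{k-1}}$ and $\mu=r\varpi_i+m\sum_{j\neq i}\varpi_j$. Since
$w^{-1}\beta_k>0$, any root $s\delta-\alpha_i$ among $\beta_1,\dots,\beta_{k-1}$
has $s<r$. So for large $m$, $t_\mu^{-1}$ makes $\beta_1,\dots,\beta_k$ negative,
and $t_\mu\alpha_i=-\beta_k$. Hence $t_\mu=wvs_i$ with the lengths adding up and
$v\alpha_i=\alpha_{i_k}$. As $T_{\varpi_j}$ fixes $f_i$ and $k_i$ for $j\neq i$,
\[
e_{\beta_k}=T_wT_v(e_i)=T_\mu T_i^{-1}(e_i)=T_{\varpi_i}^r(-k_i^{-1}f_i).
\]

\end{document}
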